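\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[K-stability of divisors of degree $(1,1,2)$]{A short proof of K-stability for smooth divisors in $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^2$ of degree $(1,1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We use barycenters of Okounkov bodies to give a short proof of the theorem of Cheltsov, Fujita, Kishimoto and Okada that smooth divisors of degree $(1,1,2)$ in $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^2$ are K-stable.
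\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

For each of the $105$ deformation families of smooth Fano threefolds, it is known whether a general member is K-polystable \cite{Book}. Deciding this for every smooth member is a harder problem. For the family \textnumero 3.3, it was solved by Cheltsov, Fujita, Kishimoto and Okada \cite{CFKO}. The K-moduli space of this family was studied later in \cite{EJP}, by means of K3 surfaces and computational GIT. In this note we give a simpler proof of the result of \cite{CFKO}.

\begin{maintheorem*}
All smooth divisors of degree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$ are K-stable.
\end{maintheorem*}

Like \cite{CFKO}, we follow the method of Abban and Zhuang \cite{AZ}. We use its formulation in terms of barycenters of Okounkov bodies, for which see \cite[\S~11]{Fujita28}. The idea of estimating such barycenters by convexity appears in \cite{AZSeshadri,CFST}, and the flags in Lemmas~\ref{lemma:smooth} and~\ref{lemma:pi} are taken from \cite{CFKO}.

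Three things make the proof shorter. First, our criterion (Lemma~\ref{lemma:criterion}) allows one coordinate of the barycenter to equal $1$, and it treats divisors centered at points and at curves together. So one flag through each point is enough. Second, the points that take the most work in \cite{CFKO} are handled with a different flag, whose Okounkov body is spanned by the values of twelve explicit polynomials (Lemma~\ref{lemma:omega}). Third, a comparison with a triangle (Appendix~\ref{section:convex}) replaces the computation of Zariski chambers. As a result, we need no $\delta$-invariants of del Pezzo surfaces, no classification of singular quintic del Pezzo surfaces, and no classification of divisorially stable Fano threefolds. No result of \cite{CFKO} is assumed.

\section{Two conic bundles on threefolds in the family \textnumero 3.3}
\label{section:geometry}

Fix a smooth divisor $X\subset\PP^1\times\PP^1\times\PP^2$ of degree $(1,1,2)$, with projections
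$$
\omega\colon X\to\PP^1\times\PP^1,\qquad \pi\colon X\to\PP^2.
$$
Denote by $H_1,H_2,H_3$ the pullbacks of the hyperplane classes of the three factors. They generate $\mathrm{Pic}(X)$ by the Lefschetz theorem, and their nonzero triple products are $H_1H_2H_3=2$ and $H_1H_3^2=H_2H_3^2=1$. We have $-K_X\sim H_1+H_2+H_3$ and $(-K_X)^3=18$.

Take a point $P\in X$ and put $O=\pi(P)$. Choose affine coordinates $s$, $u$ and $(x,y)$ on the three factors, all vanishing at $P$. The equation of $X$ is
$$
f=a+sb+uc+sud=0,
$$
where $a,b,c,d$ are polynomials in $x,y$ of degree at most $2$, and $a(O)=0$. We also regard $a,b,c,d$ as quadratic forms on $\PP^2$. A polynomial that has degree at most $m$ in $s$, in $u$, and in $(x,y)$ defines a section of $-mK_X$.

\begin{lemma}
\label{lemma:quartic}
The forms $a,b,c,d$ have no common zero, and $\{ad-bc=0\}$ is a smooth quartic curve. In particular, the form $a$ is coprime to $b$ and to $c$.
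\end{lemma}

\begin{proof}
If $q$ were a common zero, then $X$ would contain $\PP^1\times\PP^1\times\{q\}$. On this surface, the two derivatives of $f$ along $\PP^2$ are forms of degree $(1,1)$. They have a common zero, at which $X$ would be singular.

Hence, over a zero of $ad-bc$, the fiber of $\pi$ consists of two rulings that meet at a point. Up to scaling, the form $ad-bc$ does not depend on the coordinates, so we may take this point as $P$. Then $a,b,c$ vanish at $O$ and $d$ does not. Thus the linear part of $ad-bc$ at $O$ is $d(O)$ times the linear part of $f$ at $P$, which is nonzero. So the quartic is smooth, and therefore irreducible. A common factor of $a$ and $b$, or of $a$ and $c$, would divide $ad-bc$.
\end{proof}

Thus $\omega$ and $\pi$ are conic bundles. Their fibers through $P$ are, respectively,
$$
\{a=0\}\subset\PP^2\qquad\text{and}\qquad\{sb(O)+uc(O)+sud(O)=0\}\subset\PP^1\times\PP^1.
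$$
The linear parts of these two equations add up to the linear part of $f$. This gives

\begin{corollary}
\label{corollary:fibers}
At least one of the two fibers through $P$ is smooth at $P$.
\end{corollary}

We will use a conic $Z$ and a surface $S\supset Z$ of one of the following two types:
\begin{itemize}
\item[($\omega$)] $Z$ is the fiber of $\omega$ through $P$, assumed to be smooth, and $S$ is the preimage of a general curve of degree $(1,1)$ through $\omega(P)$;
\item[($\pi$)] $Z$ is the fiber of $\pi$ through $P$, and $S$ is the preimage of a general line through $O$.
\end{itemize}
The surface $S$ is smooth. Indeed, it is smooth outside $Z$ by Bertini's theorem, and it is smooth at the smooth points of its Cartier divisor $Z$. At a singular point of $Z$, the proof of Lemma~\ref{lemma:quartic} shows that $S$ is smooth because the line is transversal to the quartic. The curve $Z$ is a fiber of a conic bundle $S\to\PP^1$, and $S|_S\sim nZ$, where
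$$
\begin{array}{llll}
n=2, & -K_S\sim H_3|_S, & K_S^2=2 & \text{for type ($\omega$)},\\[2pt]
n=1, & -K_S\sim (H_1+H_2)|_S, & K_S^2=4 & \text{for type ($\pi$)}.
\end{array}
$$
In particular, $-K_S$ is nef and big.

\begin{lemma}
\label{lemma:negative}
Suppose that $Z$ is smooth, $v\geqslant 0$, and $-K_S-vZ$ is pseudoeffective. Then the negative part of the Zariski decomposition of $-K_S-vZ$ does not pass through $P$.
\end{lemma}

\begin{proof}
Consider type ($\omega$). If $\pi|_S$ contracts a curve to a point $q$, then $\omega(S)$ is the curve $\omega(\pi^{-1}(q))$, and $a(q)=0$. Such curves form a family of dimension at most one, whereas $\omega(S)$ is a general member of a net. So $\pi|_S$ is a finite double cover. Let $Z'$ be the image of $Z$ under its involution. Then $Z+Z'\sim-2K_S$, because $Z$ maps isomorphically onto a conic. Hence
$$
-K_S-vZ\sim_{\mathbb{R}}\big(\tfrac12-v\big)Z+\tfrac12Z'.
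$$
Since $Z^2=(Z')^2=0$ and $Z\cdot Z'=4$, this divisor is nef for $v\leqslant\frac12$ and is not pseudoeffective for $v>\frac12$. So the negative part is zero.

Consider type ($\pi$). It suffices to show that no irreducible curve $\Gamma\subset S$ with $\Gamma^2<0$ contains $P$. For such a curve, adjunction gives $(H_1+H_2)\cdot\Gamma\leqslant 1$. By symmetry, we may assume that $H_1\cdot\Gamma=0$. Then $\Gamma$ lies in the curve $S\cap\{s=0\}$, which is given by $a+uc=0$ in $\PP^1\times\pi(S)$. We have $c(O)\ne0$, since $Z$ is smooth. So the general line $\pi(S)$ through $O$ misses the finite set $\{a=c=0\}$, and $S\cap\{s=0\}$ is irreducible. Its self-intersection is zero, which is a contradiction.
\end{proof}

\section{Applications of Okounkov bodies}
\label{section:Okounkov}

For a prime divisor $\F$ over $X$, let $A_X(\F)$ be its log discrepancy, and put
$$
S_X(\F)=\frac1{18}\int_0^\infty\vol(-K_X-r\F)\,dr,
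$$
where the volume is computed on a model containing $\F$. By the valuative criterion \cite{Fujita,Li}, the threefold $X$ is K-stable if $A_X(\F)>S_X(\F)$ for all $\F$.

Let $x_1,x_2,x_3\in\mathcal{O}_{X,P}$ be local parameters. For nonzero $g\in\mathcal{O}_{X,P}$, let $\nu(g)=(\nu_1(g),\nu_2(g),\nu_3(g))$ be the lexicographically smallest exponent in the Taylor series of $g$. We apply $\nu$ to sections of line bundles by trivializing them at $P$. The Okounkov body $\Delta\subset\mathbb{R}^3$ of $-K_X$ is the closed convex hull of the points $\nu(g)/m$, where $m\geqslant1$ and $0\ne g\in H^0(X,-mK_X)$. Okounkov bodies on surfaces are defined in the same way. We write $(r,v,h)$ for the coordinates on $\mathbb{R}^3$ and $(v,h)$ for those on $\mathbb{R}^2$. We need two standard facts.
\begin{itemize}
\item[(A)] The valuation $\nu$ takes exactly $\dim V$ values on a finite-dimensional space $V$ of sections. The Okounkov body of a big divisor $L$ on a $k$-dimensional projective variety is compact and has volume $\vol(L)/k!$. See \cite[\S~1 and Theorem~A]{LM}. In particular, $\Delta$ has volume $3$.
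\item[(B)] Let $L$ be a nef and big divisor on a smooth projective surface, and let $C$ be the irreducible curve defined near $P$ by the first parameter. If $v\geqslant 0$ and $L-vC$ is big, with positive part $M$ and negative part $N$, then the slice of the Okounkov body of $L$ over $v$ is the segment of length $M\cdot C$ with lower end $\ord_P(N|_C)$. The body is the closure of the union of these slices. See \cite[Theorem~6.4]{LM} and \cite[\S~2]{KLM}.
\end{itemize}

Let $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ be the barycenter of $\Delta$. The next lemma is a variant of the Abban--Zhuang estimate and its equality case, cf.\ \cite[\S~3]{AZ} and \cite[\S~11]{Fujita28}.

\begin{lemma}
\label{lemma:criterion}
Suppose that $\gamma_1,\gamma_2,\gamma_3\leqslant1$, and at most one of these numbers equals $1$. If the center of $\F$ on $X$ is the point $P$ or a curve through $P$, then $A_X(\F)>S_X(\F)$.
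\end{lemma}

\begin{proof}
We first show that every nonzero $g\in\mathcal{O}_{X,P}$ satisfies
\begin{equation}
\label{equation:lct}\tag{$\bigstar$}
\ord_{\F}(g)\leqslant A_X(\F)\max_i\nu_i(g).
\end{equation}
We may assume that $\mu=\max_i\nu_i(g)>0$. It suffices to check that $(X,\frac1\mu\mathrm{div}(g))$ is log canonical at $P$, which we do by induction on the dimension, the case of a curve being clear. Write $g=x_1^{\nu_1(g)}g'$ and $Y=\{x_1=0\}$. The pair $(Y,\frac1\mu\mathrm{div}(g'|_Y))$ is log canonical at $P$ by induction. So is $(X,Y+\frac1\mu\mathrm{div}(g'))$, by inversion of adjunction \cite[Theorem~5.50]{KM}. Since $\nu_1(g)\leqslant\mu$, this proves \eqref{equation:lct}.

Put $N_m=h^0(X,-mK_X)$. Any two filtrations of a finite-dimensional vector space have a common compatible basis \cite[Lemma~3.1]{AZ}. Choose such a basis of $H^0(X,-mK_X)$ for the filtrations defined by $\ord_{\F}$ and by $\nu$, and let $G_m$ be the product of its elements. As $m\to\infty$, we have
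$$
\frac{\ord_{\F}(G_m)}{mN_m}=\frac{1}{mN_m}\sum_{j\geqslant1}h^0(-mK_X-j\F)\longrightarrow S_X(\F),
\qquad
\frac{\nu(G_m)}{mN_m}\longrightarrow\gamma.
$$
For the first limit, see \cite[\S~2]{BJ}. The second holds because the basis gives $N_m=3m^3+O(m^2)$ distinct points of $\Delta\cap\frac1m\mathbb{Z}^3$, that is, all but $o(m^3)$ of them.

Choose an index $i$ such that $\gamma_j<1$ for both $j\ne i$. The center of $\F$ has dimension at most one, so some nonzero polynomial $p$ in the two parameters $x_j$, $j\ne i$, vanishes on it. Then $\ord_{\F}(p)>0$ and $\nu_i(p)=0$. Fix $\varepsilon>0$ such that all coordinates of $\gamma+\varepsilon\nu(p)$ are at most $1$. Apply \eqref{equation:lct} to $G_m\,p^{\lfloor\varepsilon mN_m\rfloor}$, divide by $mN_m$, and pass to the limit. We obtain
$$
S_X(\F)+\varepsilon\ord_{\F}(p)\leqslant A_X(\F),
$$
which proves the lemma.
\end{proof}

It remains to find suitable parameters at every point. For $Q\subset\mathbb{R}^2$ and $t\geqslant0$, we write $Q_t$ for the Minkowski sum $Q+([0,t]\times\{0\})$.

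\begin{lemma}
\label{lemma:slices}
Let $Z\subset S$ be of type $(\omega)$ or $(\pi)$, with $Z$ smooth at $P$. Choose parameters such that $S=\{x_1=0\}$ and $Z=\{x_1=x_2=0\}$ near $P$. Let $Q$ be the Okounkov body of $-K_S$ for the parameters $x_2,x_3$, and suppose that its projection to the $h$-axis is $[0,2]$. Then
$$
\Delta=\bigcup_{0\leqslant r\leqslant1}\{r\}\times Q_{n(1-r)}.
$$
In particular, $\gamma_1<1$.
\end{lemma}

\begin{proof}
Take a rational $r\in(0,1)$ and put $t=n(1-r)$. The divisor $-K_X-rS$ is ample and restricts to $-K_S+tZ$. Multiplying sections by the equation of $Z$, or of another fiber of $S\to\PP^1$, we see that the Okounkov body of $-K_S+tZ$ contains $Q_t$. Sections of large divisible multiples of this divisor lift to $X$ by Serre vanishing. So $\Delta$ contains $\{r\}\times Q_t$, and hence the whole union. The area of $Q_t$ is $\frac12K_S^2+2t$. Thus the union has volume $\frac12K_S^2+n=3$, and it must be all of $\Delta$.
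\end{proof}

\begin{lemma}
\label{lemma:smooth}
Suppose that the fiber of $\omega$ or the fiber of $\pi$ through $P$ is smooth. Then there are parameters with $\gamma_1<1$, $\gamma_2\leqslant\frac89$ and $\gamma_3\leqslant1$.
\end{lemma}

\begin{proof}
Let $Z$ be this fiber, and use the notation of Lemma~\ref{lemma:slices}. The positive part of $-K_S-vZ$ has degree at most $2$ on the nef curve $Z$, with equality for $v=0$. By (B) and Lemma~\ref{lemma:negative}, the vertical slices of $Q$ have the form $[0,\psi(v)]$, where $\psi(v)\leqslant 2=\psi(0)$. So Lemma~\ref{lemma:slices} applies, and $Q_t$ is the union of $[0,t]\times[0,2]$ and $Q+(t,0)$. The midpoint of every vertical slice of $Q_t$ has height at most $1$, which gives $\gamma_3\leqslant1$.

Let $\rho=\frac12K_S^2$ be the area of $Q$. Lemma~\ref{lemma:triangle} gives $\int_{Q_t}v\leqslant t^2+\rho t+\frac13\rho^2$. We put $t=n(1-r)$ and integrate over $r\in[0,1]$. Since $\{n,\rho\}=\{1,2\}$, we get
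$$
3\gamma_2\leqslant\frac{n^2}{3}+\frac{n\rho}{2}+\frac{\rho^2}{3}=\frac83,
$$
as required.
\end{proof}

\begin{lemma}
\label{lemma:pi}
Suppose that the fiber of $\pi$ through $P$ is singular, but is smooth at $P$. Then there are parameters with $\gamma_1<1$, $\gamma_2\leqslant1$ and $\gamma_3\leqslant\frac{17}{18}$.
\end{lemma}

\begin{proof}
Let $Z\subset S$ be of type ($\pi$), and write $Z=C+C'$ with $P\in C\setminus C'$. After swapping the two factors $\PP^1$ if necessary, we choose coordinates such that $S=\{y=0\}$, and $C$ and $C'$ are the rulings $s=0$ and $u=\infty$. Then $c(O)=d(O)=0$, and we may assume that $b(O)=1$. We take $(x_1,x_2,x_3)=(y,x,u)$ and define $Q$ as in Lemma~\ref{lemma:slices}.

Write a divisor in $|-mK_S|$ as $iC+jC'+D$, where $D$ contains neither $C$ nor $C'$. Its value is $(i,(D\cdot C)_P)$. We have $D\cdot C=m+i-j$ and $D\cdot C\leqslant D\cdot Z=2m$. Therefore $h\leqslant\min\{1+v,2\}$ on $Q$.

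Write $a(x,0)=a_1x+a_2x^2$ and $c(x,0)=c_1x+c_2x^2$. The linear part of $ad-bc$ at $O$ is that of $-c$, and the line $\pi(S)$ is general, so $c_1\ne0$ by Lemma~\ref{lemma:quartic}. Thus the form $c$ has a second zero on this line, different from $O$. The form $a$ does not vanish there, because the set $\{a=c=0\}$ is finite. Hence $a_1c_2\ne a_2c_1$.

The equation of $S$ has the form
$$
s+xg_1(s,u)+x^2g_2(s,u)=0,\qquad g_i(0,u)=a_i+c_iu,
$$
where $g_1$ and $g_2$ have degree at most one in each variable. The polynomials $1$, $u$, $s$, $su$ are sections of $-K_S\sim(H_1+H_2)|_S$. So is $xg_2$, since the equality $xg_2=-g_1-s/x$ shows that it has no pole along $x=\infty$. Modulo $x^2$, we have
$$
-s\equiv x(a_1+c_1u),\qquad -su\equiv xu(a_1+c_1u),\qquad xg_2\equiv x(a_2+c_2u).
$$
As $c_1\ne0$ and $a_1c_2\ne a_2c_1$, the right-hand sides span the same space as $x,xu,xu^2$. Thus $Q$ contains $(1,0)$ and $(1,2)$. It also contains the values $(0,0)$ and $(0,1)$ of the sections $1$ and $u$.

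The area of $Q$ is $2$. So Lemma~\ref{lemma:slices} and Corollary~\ref{corollary:trapezoid} with $\rho=\frac12$ give
$$
3\gamma_2\leqslant\int_0^1\Big((1+t)^2+\frac{1+t}{2}-\frac1{12}\Big)dt=3
$$
and $3(\gamma_3-1)\leqslant-\frac16$.
\end{proof}

\begin{lemma}
\label{lemma:omega}
Suppose that the fiber of $\omega$ through $P$ is singular, but is smooth at $P$. Then there are parameters with $\gamma_1\leqslant\frac23$, $\gamma_2<1$ and $\gamma_3\leqslant1$.
\end{lemma}

\begin{proof}
The conic $\{a=0\}$ is a pair of lines, only one of which contains $O$. Taking the other as the line at infinity, we may assume that $a=x$. Since $X$ is smooth at the node of the fiber, one of the forms $b,c$ does not vanish where the two lines meet. By symmetry, we may assume that it is $c$. This means that
$$
c(0,y)=c_0+c_1y+c_2y^2\quad\text{with}\quad c_2\ne0.
$$
The polynomial $b(0,y)$ is nonzero by Lemma~\ref{lemma:quartic}. Let $j,k\in\{0,1,2\}$ be the orders of vanishing at $y=0$ of $b(0,y)$ and $c(0,y)$, respectively.

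Take $(x_1,x_2,x_3)=(s,u,y)$. On $X$ we have $x\equiv-uc(0,y)$ modulo $(s,u^2)$. This gives the following values of sections of $-K_X$.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$g$ & $1$ & $y$ & $u$ & $x+u(c_0+c_1y)$ & $ux$\\
\hline
$\nu(g)$ & $(0,0,0)$ & $(0,0,1)$ & $(0,1,0)$ & $(0,1,2)$ & $(0,2,k)$\\
\hline
\end{tabular}
\end{center}
The products of these five polynomials with $s$ are also sections of $-K_X$. So $\Delta$ contains the prism $[0,1]\times Q$, where $Q$ is the convex hull of $(0,0)$, $(0,1)$, $(1,0)$, $(1,2)$, $(2,k)$. The area of $Q$ is $\frac52$.

Next, $s^2(a+uc)$ and $s^2u(a+uc)$ are sections of $-2K_X$. Since $a+uc=-s(b+ud)$ on $X$, their values are $(3,0,j)$ and $(3,1,j)$. So $\Delta$ also contains the convex hull of $\{1\}\times Q$ and the segment $\{\frac32\}\times[0,\frac12]\times\{\frac j2\}$. For $0<w\leqslant1$, the slice of this hull at $r=\frac{3-w}2$ is
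\begin{equation}
\label{equation:slice}\tag{$\diamondsuit$}
wQ_t+\Big(0,\frac{(1-w)j}{2}\Big),\qquad\text{where}\quad t=\frac{1-w}{2w}.
\end{equation}
Its area is $w^2(\frac52+2t)=w+\frac32w^2$, so the hull has volume $\frac12\int_0^1(w+\frac32w^2)\,dw=\frac12$. The prism and the hull have total volume $3$, and therefore they fill $\Delta$. In particular, $3\gamma_1\leqslant\frac52\cdot\frac12+\frac12\cdot\frac32=2$.

Every slice of $\Delta$ with $r<\frac32$ has the form \eqref{equation:slice}, with $w=1$ in the prism. By Corollary~\ref{corollary:trapezoid} with $\rho=1$, the barycenter $(\bar v,\bar h)$ of $Q_t$ satisfies
$$
\bar v\leqslant\frac{t^2+3t+\frac{13}{6}}{2t+\frac52}<1+2t=\frac1w,\qquad \bar h\leqslant1.
$$
Since $j\leqslant2$, the barycenter of \eqref{equation:slice} has $v<1$ and $h\leqslant1$. Hence $\gamma_2<1$ and $\gamma_3\leqslant1$.
\end{proof}

\section{The proof of Main Theorem}
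\label{section:proof}

Let $\F$ be a prime divisor over $X$. We have to show that $A_X(\F)>S_X(\F)$.

\begin{lemma}
\label{lemma:divisors}
If $\F$ is a surface in $X$, then $S_X(\F)<1=A_X(\F)$.
\end{lemma}

\begin{proof}
Write $\F\sim m_1H_1+m_2H_2+m_3H_3$. A pseudoeffective divisor has nonnegative degree on the fibers of $\omega$ and of $\pi$. In particular, $m_3\geqslant0$. If $m_3\geqslant1$, then the continuous non-increasing function $\vol(-K_X-r\F)$ vanishes for $r\geqslant1$, and so $S_X(\F)<1$.

If $m_3=0$, then $\F$ is pulled back from $\PP^1\times\PP^1$, and we may assume that $m_1\geqslant1$ and $m_2\geqslant0$. Then $\vol(-K_X-r\F)\leqslant\vol(-K_X-rH_1)$. For $r\leqslant1$, the divisor $-K_X-rH_1$ is nef of volume $18-15r$. So its volume is at most $3$ for $r\geqslant1$. The volume vanishes for $r>2$, since the degree on the fibers of $\pi$ is $2-r$. Therefore $S_X(\F)\leqslant\frac1{18}\big(\frac{21}2+3\big)=\frac34$.
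\end{proof}

So we may assume that the center of $\F$ has dimension at most one. Let $P$ be any point of it. By Corollary~\ref{corollary:fibers}, one of Lemmas~\ref{lemma:smooth}, \ref{lemma:pi}, \ref{lemma:omega} applies to $P$. Each of them provides parameters that satisfy the hypothesis of Lemma~\ref{lemma:criterion}. Hence $A_X(\F)>S_X(\F)$, and Main Theorem is proved.

\appendix

\section{Moments of plane convex sets}
\label{section:convex}

Here we prove the two elementary estimates used in Section~\ref{section:Okounkov}. All integrals are taken with respect to area.

\begin{lemma}
\label{lemma:triangle}
Let $R\subset[0,\infty)\times[0,2]$ be a compact convex set of area $\rho>0$ that contains $\{0\}\times[0,2]$. Then
$$
\int_Rv\leqslant\frac{\rho^2}3\qquad\text{and}\qquad\int_R(h-1)\leqslant\frac\rho3.
$$
\end{lemma}

\begin{proof}
The triangle $T$ with vertices $(0,0)$, $(0,2)$, $(\rho,2)$ has area $\rho$ and gives equality in both bounds. Note that $v\leqslant\rho$ on $R$, since a point $(v,h)\in R$ and the segment $\{0\}\times[0,2]$ span a triangle of area $v$ in $R$.

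Fix one of the two coordinates, and let $\varphi(\xi)$ be the length of the slice of $R$ minus the length of the slice of $T$, both taken where this coordinate equals $\xi\geqslant0$. Then $\varphi(0)\geqslant0$, the function $\varphi$ is concave on the projection of $R$, and $\varphi\leqslant0$ beyond this projection. So there is $\xi_0$ such that $\varphi\geqslant0$ for $\xi<\xi_0$ and $\varphi\leqslant0$ for $\xi>\xi_0$. Since $\int\varphi\,d\xi=0$, we get $\int\xi\varphi\,d\xi=\int(\xi-\xi_0)\varphi\,d\xi\leqslant0$. Thus both moments of $R$ are at most those of $T$.
\end{proof}

\begin{corollary}
\label{corollary:trapezoid}
Let $Q\subset\{v\geqslant0,\ 0\leqslant h\leqslant\min\{1+v,2\}\}$ be a compact convex set of area $\frac32+\rho$, where $\rho>0$, that contains $(0,0)$, $(0,1)$, $(1,0)$ and $(1,2)$. Then, for every $t\geqslant0$,
$$
\int_{Q_t}v\leqslant(1+t)^2-\frac16+\rho(1+t)+\frac{\rho^2}3\qquad\text{and}\qquad\int_{Q_t}(h-1)\leqslant\frac{\rho-1}3.
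$$
\end{corollary}

\begin{proof}
The part of $Q_t$ with $v\leqslant1+t$ is the rectangle $[0,1+t]\times[0,2]$ without the triangle with vertices $(0,1)$, $(0,2)$, $(1,2)$. This triangle has area $\frac12$ and barycenter $(\frac13,\frac53)$. So this part contributes $(1+t)^2-\frac16$ to the first integral and $-\frac13$ to the second. The rest of $Q_t$ is $R+(1+t,0)$ for a set $R$ as in Lemma~\ref{lemma:triangle}.
\end{proof}

\end{document}
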